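\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\car}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iso}{\stackrel{\sim}{\to}}

\title[The Rost kernel in dimension 3]{The kernel of the Rost invariant in cohomological dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the center of $\SL_1(A)$, the Rost invariant is the cup product with the Brauer class of $A$. Suslin proposed generators for the kernel of this map, and Hu and Wu conjectured that they suffice over every field of cohomological dimension $3$. We disprove this conjecture for every prime $\ell$ and every period $\ell^n$ with $n \ge 2$. One counterexample is a division algebra of degree $8$ and period $4$. We also compute the kernel over a henselian discretely valued field whose residue field has characteristic different from $\ell$ and dimension at most $2$. Modulo Suslin's subgroup, it is cyclic of order dividing $\ell^{\lfloor n/2\rfloor}$, and every such order occurs.
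\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra over a field $F$. Torsors under $\SL_1(A)$ are classified by $F^\times/\Nrd(A^\times)$, and all of them come from the center. By \cite{GQ}, and by the formula of Garibaldi and Merkurjev \cite{GM} for the center of any simply connected group, their Rost invariant is
\[
\lambda \mapsto [A] \cup (\lambda) \in H^3(F, \Q/\Z(2)).
\]
Once the formula is known, the next problem is to find the torsors that it fails to detect. In other words, one wants to compute the \emph{Rost kernel}
\[
R(A) := \{\lambda \in F^\times : [A] \cup (\lambda) = 0\}.
\]
This group contains the subgroup $S(A)$ generated by the $i$-th powers of reduced norms from $A^{\otimes i}$, for all $i \ge 1$. Suslin \cite{Su} conjectured that $R(A) = S(A)$. Equality holds when the index of $A$ is square-free, by the theorem of Merkurjev and Suslin, and for biquaternion algebras \cite{KLST}. Merkurjev \cite{M95} showed that it fails in general.

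Over fields of cohomological dimension at most $2$ every element is a reduced norm, so the first interesting dimension is $3$. There the evidence has been favorable. An example of Merkurjev recorded in \cite{CTPS} has $R(A) \ne \Nrd(A^\times)$, but it is a biquaternion algebra and so satisfies $R(A) = S(A)$. Over function fields of $p$-adic curves, $R(A) = \Nrd(A^\times)$ when the degree of $A$ is prime to $p$ \cite{PPS}; see \cite{PS} for the other classical groups. Hu and Wu \cite{HW} studied henselian discretely valued fields with residue field $k$, where $\cd_\ell k \le 2$ for a prime $\ell \ne \car k$. They proved $R(A) = S(A)$ when $A$ has period $\ell$, and for every $\ell$-power period when $k$ is itself henselian discretely valued. They conjectured that $R(A) = S(A)$ over every field of cohomological dimension $3$.

Our main result is that this conjecture is false.

\begin{theorem}\label{main}
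Let $\ell$ be a prime and let $m \ge 1$ and $n \ge 2m$ be integers. There are a field $k \supset \C$ of cohomological dimension $2$ and a central division algebra $A$ over $k(t)$, of period $\ell^n$ and degree $\ell^{n+m^2}$, with the following properties.
\begin{enumerate}
\item The group $R(A)/S(A)$ has an element of order divisible by $\ell^m$.
\item The group $R(A_{k((t))})/S(A_{k((t))})$ is cyclic of order $\ell^m$.
\end{enumerate}
The fields $k(t)$ and $k((t))$ have cohomological dimension $3$.
\end{theorem}

The examples come from an exact computation of $R(A)/S(A)$ over the henselian fields above, for every $\ell$-power period (Theorem \ref{formula}). It shows that for period $\ell^n$ this group is cyclic of order dividing $\ell^{\lfloor n/2 \rfloor}$. The case $n = 1$ is the theorem of Hu and Wu, and Theorem \ref{main} shows that the bound is sharp for every $n \ge 2$. The failure is not confined to specially built fields. It occurs over $k(t)$ for every field $k$ of dimension $2$ that has enough roots of unity and a Brauer class of period $\ell$ and index at least $\ell^4$ (Proposition \ref{anyk}).

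The proof has three steps. We (1) show that the valuations of elements of $R(A)$ are governed by the \emph{period} of the residue algebra of $A$, (2) show that the valuations of elements of $S(A)$ are governed by the \emph{indices} of the residue algebras of the powers of $A$, and (3) choose a residue field of dimension $2$ over which all of these indices are too large at once.

The tools are classical. The residue computation in (1) is the kind used in \cite{PPS} and \cite{HW}, reduced norms of tame algebras over henselian fields go back to Ershov \cite{Er}, and the field in (3) is built by Merkurjev's method \cite{M91}. What is new is the exact formula for $R(A)/S(A)$ and the choice of algebras that makes this group nonzero.

We do not settle the conjecture for algebras of prime period over arbitrary fields of dimension $3$, and we do not treat wildly ramified algebras. Our examples also say nothing against Suslin's other conjecture in dimension $3$, the vanishing of $SK_1$.

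\section{Reduced norms and cup products}

Throughout, $\ell$ is a prime that is invertible in every field considered, including residue fields. All Brauer classes and characters have $\ell$-power order. We abbreviate
\[
H^3(F) := H^3(F, \Q_\ell/\Z_\ell(2)).
\]
The groups $\Nrd(A^\times)$, $R(A)$ and $S(A)$ depend only on the class $\alpha = [A]$, and we denote them by $\Nrd(\alpha)$, $R(\alpha)$ and $S(\alpha)$.

\subsection{Suslin's subgroup}
The group $\Nrd(\alpha)$ is generated by the norms from the finite extensions of $F$ that split $\alpha$ \cite[\S 2.6]{GS}. By the projection formula, $\alpha \cup (\lambda) = 0$ for $\lambda \in \Nrd(\alpha)$. Hence $\alpha \cup (\lambda^i) = (i\alpha) \cup (\lambda) = 0$ for $\lambda \in \Nrd(i\alpha)$, and
\[
\Nrd(\alpha) \subseteq S(\alpha) \subseteq R(\alpha).
\]
If $\ell^j$ is the largest power of $\ell$ dividing $i$, then $i\alpha$ and $\ell^j\alpha$ have the same splitting fields, and therefore the same reduced norms. It follows that
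\begin{equation}\label{Sgen}
S(\alpha) = \prod_{j \ge 0} \Nrd(\ell^j \alpha)^{\ell^j}.
\end{equation}

We need the following two consequences of the Merkurjev--Suslin theorem; see \cite[\S 24]{Su} and \cite[II.4.5]{Se}.

\begin{theorem}[Merkurjev--Suslin]\label{MS}
Let $k$ be a field.
\begin{enumerate}
\item If $\cd_\ell k \le 2$, then the reduced norm is surjective for every central simple algebra of $\ell$-power degree over a finite extension of $k$.
\item If $\car k = 0$ and the reduced norm is surjective for every central simple algebra over every finite extension of $k$, then $\cd k \le 2$.
\end{enumerate}
\end{theorem}

\subsection{Cyclic classes}
For a character $\chi \in H^1(F, \Q_\ell/\Z_\ell)$, let $F(\chi)$ be the corresponding cyclic extension. For $b \in F^\times$, put $(\chi, b) := \chi \cup (b) \in \Br(F)$. The map $b \mapsto (\chi, b)$ induces an isomorphism
\begin{equation}\label{cyclic}
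F^\times / N_{F(\chi)/F}(F(\chi)^\times) \iso \Br(F(\chi)/F).
\end{equation}

\begin{lemma}\label{cup}
Let $\alpha = \alpha_0 + (\chi, \pi)$ and $\lambda = u(-\pi)^r$, where $\alpha_0 \in \Br(F)$, $\pi, u \in F^\times$ and $r \in \Z$. Then
\[
\alpha \cup (\lambda) = \alpha_0 \cup \bigl((-1)^r u\bigr) + \bigl(r\alpha_0 - (\chi, u)\bigr) \cup (\pi).
\]
\end{lemma}

\begin{proof}
Expand the left side, using $(\pi) \cup (-\pi) = 0$ and $(\pi) \cup (u) = -(u) \cup (\pi)$.
\end{proof}

\begin{corollary}\label{rational}
Suppose that $\cd_\ell k \le 2$. Let $\alpha_0$, $\chi$ and $u$ be defined over $k$, with $r\alpha_0 = (\chi, u)$. Then over $k(t)$ the element $u(-t)^r$ belongs to $R(\alpha_0 + (\chi, t))$.
\end{corollary}

\begin{proof}
In Lemma \ref{cup}, the first term comes from $H^3(k) = 0$ and the second is zero by hypothesis.
\end{proof}

When $F$ contains the necessary roots of unity, we fix a compatible system of them and write $(a, b)_N$ for the class of the symbol algebra of degree $N$. It equals $(\chi, b)$ for the Kummer character $\chi$ of $a^{1/N}$. We will use the relations
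\begin{equation}\label{symbols}
d \cdot (a, b)_{dN} = (a^d, b)_{dN} = (a, b^d)_{dN} = (a, b)_N.
\end{equation}

\section{Henselian fields}

In this section, $F$ is henselian for a discrete valuation $v \colon F^\times \to \Z$, with uniformizer $\pi$ and residue field $k$.

\subsection{Residue classes}
We identify the $\ell$-primary cohomology of $k$ with the unramified cohomology of $F$. Every $\alpha \in \Br(F)$ of $\ell$-power order is uniquely of the form
\[
\alpha = \alpha_0 + (\chi, \pi), \qquad \alpha_0 \in \Br(k), \quad \chi \in H^1(k, \Q_\ell/\Z_\ell).
\]
The cup product with $(\pi)$ is injective from the $\ell$-primary part of $\Br(k)$ to $H^3(F)$. For both facts see \cite[Part I, \S 7]{GMS}. We define the \emph{residue class} of $\alpha$ by
\[
\overline{\alpha} := (\alpha_0)_{k(\chi)} \in \Br(k(\chi)).
\]
It does not depend on $\pi$.

The residue class of $i\alpha$ lives over the subfield $k(i\chi)$ of $k(\chi)$, and it restricts to $i\overline{\alpha}$ over $k(\chi)$. In particular,
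\begin{equation}\label{restrict}
\ind(i\overline{\alpha}) \ \text{ divides } \ \ind(\overline{i\alpha}).
\end{equation}
The class $\overline{i\alpha}$ can be nonzero even when $i\overline{\alpha} = 0$. The counterexamples rest on this.

\begin{lemma}\label{valnrd}
We have $v(\Nrd(\alpha)) = \ind(\overline{\alpha})\,\Z$.
\end{lemma}

\begin{proof}
Let $D$ be the division algebra in the class $\alpha$. The valuation extends to $D$, and $v(\Nrd d) = \deg(D)\, v(d)$ for $d \in D^\times$. By \cite[Theorem 5.15]{JW},
\begin{equation}\label{degree}
[v(D^\times) : \Z] = [k(\chi) : k] \quad\text{and}\quad \deg D = [k(\chi) : k] \cdot \ind(\overline{\alpha}).
\end{equation}
The claim follows.
\end{proof}

\subsection{The Rost kernel}
Put
\[
e(\alpha) := \min_{j \ge 0}\ \ell^j \ind\bigl(\overline{\ell^j \alpha}\bigr).
\]

\begin{theorem}\label{formula}
Suppose that $\cd_\ell k \le 2$. For every $\alpha \in \Br(F)$ of $\ell$-power order, the valuation induces isomorphisms
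\[
R(\alpha)/\Nrd(\alpha) \iso \per(\overline{\alpha})\Z / \ind(\overline{\alpha})\Z
\]
and
\[
R(\alpha)/S(\alpha) \iso \per(\overline{\alpha})\Z / e(\alpha)\Z .
\]
\end{theorem}

\begin{proof}
Set $L := k(\chi)$. Write $\lambda \in F^\times$ as $u(-\pi)^r$, where $u$ is a unit with residue $\overline{u}$. We apply Lemma \ref{cup}. Its first term is unramified, so it lies in $H^3(k) = 0$. Therefore
\begin{equation}\label{crit}
\lambda \in R(\alpha) \iff r\alpha_0 = (\chi, \overline{u}) \ \text{ in } \Br(k).
\end{equation}
By \eqref{cyclic}, for a given $r$ such a unit $u$ exists if and only if $L$ splits $r\alpha_0$. Thus
\begin{equation}\label{vR}
v(R(\alpha)) = \per(\overline{\alpha})\,\Z.
\end{equation}

Next we show that every unit $u \in R(\alpha)$ is a reduced norm. By \eqref{crit} and \eqref{cyclic}, we have $\overline{u} = N_{L/k}(y)$ for some $y \in L^\times$. By Theorem \ref{MS}(1), $y$ is the reduced norm of an element $z$ of the division algebra in the class $\overline{\alpha}$. Choose a maximal subfield $M$ containing $z$. Then $y = N_{M/L}(z)$, so $\overline{u} = N_{M/k}(z)$.

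The extension $M/k$ has $\ell$-power degree and is therefore separable. Let $\widetilde{M}/F$ be the unramified extension with residue field $M$. It splits both $\alpha_0$ and $\chi$, hence it splits $\alpha$. By Hensel's lemma, a unit whose residue is a norm from $M$ is a norm from $\widetilde{M}$. So $u \in \Nrd(\alpha)$.

Consequently, for any subgroup $H$ with $\Nrd(\alpha) \subseteq H \subseteq R(\alpha)$, the valuation identifies $R(\alpha)/H$ with $v(R(\alpha))/v(H)$. Lemma \ref{valnrd} gives $v(\Nrd(\alpha))$. Applying the same lemma to each $\ell^j\alpha$ and using \eqref{Sgen}, we obtain
\[
v(S(\alpha)) = \sum_{j \ge 0} \ell^j \ind\bigl(\overline{\ell^j\alpha}\bigr)\Z = e(\alpha)\Z .
\]
Together with \eqref{vR}, this proves both statements.
\end{proof}

\begin{corollary}\label{bound}
If $\cd_\ell k \le 2$ and $\alpha$ has period $\ell^n$, then $R(\alpha)/S(\alpha)$ is cyclic of order dividing $\ell^{\lfloor n/2 \rfloor}$.
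\end{corollary}

\begin{proof}
Write $\per(\overline{\alpha}) = \ell^m$. Taking $j = n$ shows that $e(\alpha) \le \ell^n$. The class $\overline{\ell^m\alpha}$ is split by $k(\chi)$, which has degree at most $\ell^m$ over $k(\ell^m\chi)$. So taking $j = m$ shows that $e(\alpha) \le \ell^{2m}$. The order $e(\alpha)/\ell^m$ therefore divides $\ell^{\min(m,\, n-m)}$.
\end{proof}

\begin{corollary}\label{perind}
If $\cd_\ell k \le 2$ and period equals index for all $\ell$-primary classes over finite extensions of $k$, then $R(\alpha) = S(\alpha) = \Nrd(\alpha)$ for every $\alpha$. \qed
\end{corollary}

\section{Fields of cohomological dimension 2}

By Corollary \ref{perind}, a counterexample needs a residue field over which period and index differ. We will need to control indices over several finite extensions at once. The construction below is a form of Merkurjev's \cite{M91}, and we claim no novelty for it. We include the proof in order to have the exact statement required.

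The input is the following theorem \cite{M98}. If $G$ is a simply connected semisimple group over a field $K$ and $Z$ is a quasi-projective $G$-variety, then the forgetful map
\begin{equation}\label{forget}
K_0'(G; Z) \to K_0'(Z)
\end{equation}
from equivariant to ordinary $K$-theory of coherent sheaves is surjective. The group $G$ need not be split.

\begin{lemma}\label{noreduction}
Let $X$ be a torsor under a simply connected semisimple group $G$ over $K$. Then $\ind(B_{K(X)}) = \ind(B)$ for every central simple $K$-algebra $B$.
\end{lemma}

\begin{proof}
We may assume that $\deg B \ge 2$. Let $Y$ be the Severi--Brauer variety of $B$, and let $G$ act on $X \times Y$ through the first factor. As $X \times Y \to Y$ is a $G$-torsor, we have $K_0'(G; X \times Y) = K_0'(Y)$. By \eqref{forget} and localization, the composition
\[
K_0'(Y) \to K_0'(X \times Y) \to K_0'(Y_{K(X)})
\]
is surjective.

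Quillen's decomposition \cite[\S 8]{Qu} of $K_0'(Y) = K_0(Y)$ as the sum of the groups $K_0(B^{\otimes i})$, $0 \le i < \deg B$, is compatible with field extensions. Hence $K_0(B) \to K_0(B_{K(X)})$ is surjective. The cokernel of this map has order $\ind(B)/\ind(B_{K(X)})$.
\end{proof}

\begin{proposition}\label{tower}
Every field $k_0$ of characteristic $0$ has a regular extension $k$ with $\cd k \le 2$ such that
\[
\ind(\beta_{L_0 \otimes_{k_0} k}) = \ind(\beta)
\]
for every finite extension $L_0/k_0$ and every $\beta \in \Br(L_0)$.
\end{proposition}

\begin{proof}
Call an extension $K'/K$ \emph{good} if it is regular and $\ind(\beta_{L \otimes_K K'}) = \ind(\beta)$ for all finite $L/K$ and all $\beta \in \Br(L)$. Good extensions are closed under composition and under unions of chains. If $X$ is a torsor under a simply connected semisimple $K$-group, then $K(X)/K$ is good, by Lemma \ref{noreduction} applied to each $X_L$.

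Well-order the isomorphism classes of such torsors over $K$, and pass to their function fields one after another by transfinite induction. This gives a good extension $K^+/K$ over which all of them are trivial. Put $k_{i+1} := k_i^+$ and $k := \bigcup_i k_i$. Then $k/k_0$ is good.

Every torsor under a simply connected semisimple $k$-group is defined over some $k_i$, so it is trivial. In particular, for a finite extension $L/k$ and a central simple $L$-algebra $D$,
\[
L^\times/\Nrd(D^\times) = H^1(k, R_{L/k}\SL_1(D)) = 1.
\]
By Theorem \ref{MS}(2), $\cd k \le 2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The algebra}
Let
\[
k_0 := \C(a, u, x_1, y_1, \dots, x_m, y_m)
\]
be a rational function field, and let $k$ be the extension given by Proposition \ref{tower}. Define
\[
\lambda := u(-t)^{\ell^m}, \qquad
\beta := \sum_{i=1}^m (x_i, y_i)_{\ell^m}, \qquad
\alpha := (a, u t^{\ell^m})_{\ell^n} + \beta .
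\]
Let $A$ be the corresponding tensor product of $m+1$ symbol algebras over $k(t)$. It has degree $\ell^{n + m^2}$ and period dividing $\ell^n$. By \eqref{symbols},
\[
\alpha = \alpha_0 + (\chi, t), \qquad \alpha_0 := (a, u)_{\ell^n} + \beta,
\]
where $\chi$ is the Kummer character of $a^{1/\ell^{n-m}}$. It has order $\ell^{n-m}$ because $k/k_0$ is regular.

Since $\ell^m\beta = 0$, we have $\ell^m \alpha_0 = (a, u)_{\ell^{n-m}} = (\chi, u)$. By Corollary \ref{rational},
\begin{equation}\label{inR}
\lambda \in R(A) \quad\text{over } k(t).
\end{equation}

\subsection{The residue classes}
We now work over $F := k((t))$. Recall that a tensor product of symbol algebras whose entries are distinct independent variables over $\C$ is a division algebra, as one sees over the iterated Laurent series field in those variables. The field obtained from $k_0$ by adjoining a root of $a$ is again a rational function field, with that root in place of $a$. By Proposition \ref{tower}, the indices computed over it do not change when we pass from $k_0$ to $k$.

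\begin{lemma}\label{indices}
We have $\per(\overline{\alpha}) = \ell^m$, $\ind(\overline{\alpha}) = \ell^{m(m+1)}$ and $e(\alpha) = \ell^{2m}$.
\end{lemma}

\begin{proof}
Put $a' := a^{1/\ell^{n-m}}$. By \eqref{symbols}, $\overline{\alpha} = (a', u)_{\ell^m} + \beta$ over $k(a')$. This is a sum of $m+1$ symbols of degree $\ell^m$ in independent variables, so
\begin{equation}\label{indj}
\ind(\ell^j \overline{\alpha}) = \ell^{(m+1)(m-j)} \quad\text{for } 0 \le j \le m.
\end{equation}
This gives the period and the index of $\overline{\alpha}$. To find $e(\alpha)$, we examine $e_j := \ell^j \ind(\overline{\ell^j\alpha})$ in four ranges.

Suppose that $j < m$. By \eqref{restrict} and \eqref{indj},
\[
e_j \ge \ell^{j + (m+1)(m-j)} = \ell^{m + m(m-j)} \ge \ell^{2m}.
\]

Suppose that $m \le j \le n - m$. Then $\ell^j\alpha_0 = (a, u)_{\ell^{n-j}}$ and $k(\ell^j\chi) = k(a'')$, where $a'' := a^{1/\ell^{n-m-j}}$. Hence $\overline{\ell^j\alpha} = (a'', u)_{\ell^m}$, which has index $\ell^m$. So $e_j = \ell^{j+m} \ge \ell^{2m}$. Equality holds for $j = m$, which lies in this range because $n \ge 2m$.

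Suppose that $n - m < j \le n$. Then $\ell^j\chi = 0$, and $\overline{\ell^j\alpha} = (a, u)_{\ell^{n-j}}$ has index $\ell^{n-j}$ over $k$. So $e_j = \ell^n \ge \ell^{2m}$.

Finally, $e_j = \ell^j > \ell^{2m}$ for $j > n$.
\end{proof}

\subsection{Conclusion}
By \eqref{degree} and Lemma \ref{indices}, the index of $A_F$ is
\[
\ell^{n-m} \cdot \ell^{m(m+1)} = \ell^{n+m^2} = \deg A.
\]
So $A_F$ and $A$ are division algebras. As $n - 1 \ge m \ge 1$, we have $\ell^{n-1}\alpha = (a, u)_\ell$, which is nonzero over $F$. Hence the period is $\ell^n$.

By Theorem \ref{formula} and Lemma \ref{indices},
\[
R(A_F)/S(A_F) \simeq \ell^m\Z/\ell^{2m}\Z .
\]
This is statement (2). The group is generated by $\lambda$, since $v(\lambda) = \ell^m$. By \eqref{inR}, $\lambda$ defines an element of the torsion group $R(A)/S(A)$ over $k(t)$, and this element maps to that generator. This gives statement (1).

It remains to check the dimensions. We have $\cd k \le 2$ and $\Br(k) \ne 0$, so $\cd k = 2$. Both $k(t)$ and $k((t))$ then have dimension $3$ by \cite[II.4.2, II.4.3]{Se}. This completes the proof of Theorem \ref{main}. \qed

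\section{Concrete examples}

\subsection{Degree 8}
The smallest case can be checked by hand.

\begin{example}
Take $\ell = 2$, $m = 1$ and $n = 2$. Then
\[
A = (a, \lambda)_4 \otimes (x, y)_2, \qquad \lambda = ut^2 .
\]
The field $k \supset \C$ has dimension $2$, and it has two further properties:
\begin{itemize}
\item $(a, u)_2$ is not split over $k$;
\item $(\sqrt{a}, u)_2 \otimes (x, y)_2$ is a division algebra over $k(\sqrt{a})$.
\end{itemize}
The first factor of $A$ has trivial cup product with $\lambda$. For the second factor, the cup product is $(x, y)_2 \cup (u) \in H^3(k) = 0$. So $\lambda \in R(A)$.

On the other hand, every generator of $S(A)$ has $t$-adic valuation divisible by $4$. This holds for reduced norms from $A$ because its residue algebra has index $4$. It holds for squares of reduced norms from $A^{\otimes 2}$ because that algebra is unramified of index $2$. It is clear for fourth powers. As $v(\lambda) = 2$, we conclude that $\lambda \notin S(A)$.
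\end{example}

For each $\ell$, the case $m = 1$, $n = 2$ has period $\ell^2$ and index $\ell^3$. Over the henselian fields of Theorem \ref{formula}, neither number can be lowered. For the period this is Corollary \ref{bound}. For the index, suppose that $R(\alpha) \ne S(\alpha)$. Then $\ind(\overline{\alpha}) > \per(\overline{\alpha})$, so $\ind(\overline{\alpha}) \ge \ell^2$. Moreover $\chi \ne 0$, because for $\chi = 0$ we have $e(\alpha) \le \per(\alpha) = \per(\overline{\alpha})$. Now \eqref{degree} gives $\ind(\alpha) \ge \ell^3$.

\subsection{Arbitrary fields of large index}
The particular construction of $k$ is not essential.

\begin{proposition}\label{anyk}
Let $k$ be a field with $\cd_\ell k \le 2$ that contains a primitive $\ell^2$-th root of unity. Suppose that some $\beta \in \Br(k)$ has period $\ell$ and index at least $\ell^4$. Then there is a class $\alpha \in \Br(k(t))$ of period $\ell^2$ such that $R(\alpha) \ne S(\alpha)$, both over $k(t)$ and over $k((t))$.
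\end{proposition}

\begin{proof}
By the Merkurjev--Suslin theorem, $\beta$ is a sum of symbols of degree $\ell$. So there are $a, u \in k^\times$ with $(a, u)_\ell \ne 0$. Put
\[
\alpha := (a, u)_{\ell^2} + \beta + (a, t)_\ell, \qquad \lambda := u(-t)^\ell .
\]
Then $\ell\alpha = (a, u)_\ell$, so $\alpha$ has period $\ell^2$. By Corollary \ref{rational}, $\lambda \in R(\alpha)$.

Now work over $k((t))$ and put $L := k(a^{1/\ell})$. The residue class is
\[
\overline{\alpha} = (a^{1/\ell}, u)_\ell + \beta_L .
\]
Since $\ind(\beta_L) \ge \ell^3$, we have $\ind(\overline{\alpha}) \ge \ell^2$. The class $\overline{\ell\alpha} = (a, u)_\ell$ has index $\ell$. Therefore $e(\alpha) = \ell^2$. As $v(\lambda) = \ell$, the element $\lambda$ does not belong to $S(\alpha)$ over $k((t))$, and hence not over $k(t)$ either.
\end{proof}

Our obstruction is a valuation that is divisible by $\ell$ but not by $\ell^2$. It cannot work when $A$ has period $\ell$, because $S(A)$ then contains all $\ell$-th powers. The following part of the conjecture of Hu and Wu therefore remains open.

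\begin{ques}
Let $\cd_\ell F \le 3$ and let $A$ have period $\ell$. Is $R(A) = F^{\times \ell} \cdot \Nrd(A^\times)$?
\end{ques}

\begin{thebibliography}{KLST}

\bibitem[CTPS]{CTPS} J.-L. Colliot-Th\'el\`ene, R. Parimala, and V. Suresh, \emph{Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. \textbf{87} (2012).

\bibitem[Er]{Er} Yu. L. Ershov, \emph{Henselian valuations of division rings and the group $SK_1$}, Math. USSR-Sb. \textbf{45} (1983).

\bibitem[GM]{GM} S. Garibaldi and A. Merkurjev, \emph{Rost invariant on the center, revisited}, Pacific J. Math. \textbf{291} (2017).

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev, and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem[GQ]{GQ} P. Gille and A. Qu\'eguiner-Mathieu, \emph{Formules pour l'invariant de Rost}, Algebra Number Theory \textbf{5} (2011).

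\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem[HW]{HW} Y. Hu and Z. Wu, \emph{On the Rost divisibility of henselian discrete valuation fields of cohomological dimension 3}, Ann. $K$-Theory \textbf{5} (2020).

\bibitem[JW]{JW} B. Jacob and A. Wadsworth, \emph{Division algebras over Henselian fields}, J. Algebra \textbf{128} (1990).

\bibitem[KLST]{KLST} M.-A. Knus, T. Y. Lam, D. Shapiro, and J.-P. Tignol, \emph{Discriminants of involutions on biquaternion algebras}, Proc. Sympos. Pure Math. \textbf{58}, Part 2, Amer. Math. Soc., 1995.

\bibitem[M91]{M91} A. Merkurjev, \emph{Simple algebras and quadratic forms}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{55} (1991).

\bibitem[M95]{M95} A. Merkurjev, \emph{$K$-theory of simple algebras and algebraic groups}, Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995.

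\bibitem[M98]{M98} A. Merkurjev, \emph{Comparison of the equivariant and the standard $K$-theory of algebraic varieties}, St. Petersburg Math. J. \textbf{9} (1998). See also \emph{Equivariant $K$-theory}, in Handbook of $K$-theory, Springer, 2005.

\bibitem[PPS]{PPS} R. Parimala, R. Preeti, and V. Suresh, \emph{Local-global principle for reduced norms over function fields of $p$-adic curves}, Compos. Math. \textbf{154} (2018).

\bibitem[PS]{PS} R. Parimala and V. Suresh, \emph{Rost injectivity for classical groups over function fields of curves over local fields}, arXiv:2410.15598.

\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Su]{Su} A. Suslin, \emph{Algebraic $K$-theory and the norm-residue homomorphism}, J. Soviet Math. \textbf{30} (1985).

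\end{thebibliography}

\end{document}
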